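# The braid index of highly twisted alternating links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murasugi and Przytycki conjectured that the braid index of an alternating link can be read from the Seifert graph of an alternating diagram.

We prove this for every prime alternating diagram, with any orientation, whose twist regions are sufficiently long compared with their number. For these links we also find the algebraic crossing number of a minimal braid and the maximal self-linking number.

No link polynomial is used. The main step is a normal form, near the twist regions, for transverse representatives of large self-linking number.

## 1 Introduction

A closed braid has two basic numerical data: its number of strands and its *algebraic crossing number*, the sum of the signs of its crossings. The least number of strands among braids representing an oriented link $L$ is the *braid index* $b(L)$.

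Extending a question of Jones, Kawamuro [12] conjectured that the pairs realized by $L$ are exactly those obtained from a single pair by stabilizations. Dynnikov and Prasolov [5] and LaFountain and Menasco [13] proved this. Their theorem does not say what that pair is.

**Question.** *Can the pair be read from an alternating diagram of $L$?*

Let $D$ be a diagram with $s(D)$ Seifert circles and writhe $w(D)$. Its *Seifert graph* is the bipartite graph with a vertex for each Seifert circle and an edge for each crossing.

For a vertex $v$ of a graph $G$, let $G/v$ be the result of contracting all edges at $v$. The *index* $\operatorname{ind}(G)$ is the maximum of $1+\operatorname{ind}(G/v)$ over the ends $v$ of edges having no parallel edge. It is $0$ if there is no such edge. Write $\operatorname{ind}(D)$ for the index of the Seifert graph.

**Theorem 1.1** (Murasugi and Przytycki [16]; see [18, §7] for a correction to the proof). *Every diagram $D$ of $L$ satisfies $b(L)\le s(D)-\operatorname{ind}(D)$.*

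Murasugi and Przytycki conjectured that equality holds when $D$ is alternating. The braid index has been determined for 2-bridge and fibered alternating links [15], alternating knots of genus at most four [18], alternating diagrams of index zero [4], and alternating Montesinos links [3]. These results rest on the Morton–Franks–Williams inequality, which is strict for some alternating links [16].

To state our result, call a set of edges of $G$ *cyclically independent* if it contains fewer than half the edges of each cycle. The largest size of such a set is the *cycle index* $\alpha(G)$ of [16]. Let $\alpha_+(D)$ and $\alpha_-(D)$ be the cycle indices of the subgraphs formed by the positive and by the negative crossings. A *twist region* is a maximal chain of crossings joined end to end by bigons.

**Theorem 1.2.** *For every $t\ge2$ there is a number $N(t)$ with the following property. Let $D$ be a prime reduced alternating diagram of an oriented link $L$, with $t$ twist regions, each having at least $N(t)$ crossings. Then*
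$$b(L)=s(D)-\operatorname{ind}(D).$$
*Every minimal braid representative of $L$ has algebraic crossing number $w(D)+\alpha_-(D)-\alpha_+(D)$. The maximal self-linking number of $L$ is $w(D)-s(D)+2\alpha_-(D)$.*

There is no restriction on how the twist regions are connected, on the signs of the crossings, or on the relative direction of the two strands in a twist region. The theorem does fall short of the full conjecture: the threshold depends on $t$, and diagrams with short twist regions remain open.

The proof has two parts. In Section 2 we show, for any alternating diagram, that a transverse representative obeys the conjectured bound if each twist region is encircled by a Legendrian unknot with $tb=-1$. In Section 3 we construct these unknots when the twist regions are long. The idea is that an obstruction forces a dividing curve to spiral many times across the link, and this costs too much self-linking number.

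Several ideas come from earlier work. The decomposition into an upper and a lower ball follows Menasco [14]. Minimizing twisting and then studying the holonomy of parallel dividing arcs is the method of Colin, Giroux and Honda [2]. The condition on cycles used in Section 2 also characterizes quasipositive canonical surfaces, by Feller, Lewark and Lobb [7].

## 2 The index and the self-linking number

### 2.1 Two facts about the cycle index

**Proposition 2.1.** *Every bipartite graph satisfies $\operatorname{ind}(G)\ge\alpha(G)$.*

**Proposition 2.2.** *Let $G$ be a bipartite graph with $c$ edges. Form $G'$ by replacing each vertex by a tree, using $\delta$ new edges in all. Give the old edges weight $-1$ and the new edges weight $2$. If every cycle of $G'$ has positive weight, then $\alpha(G)\ge c-\delta$.*

To the best of my recollection, Proposition 2.1 is due to Traczyk [19]. A proof is included because Proposition 2.2 needs the same two tools.

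**Theorem 2.3** (Sebő [17]). *Let a connected bipartite graph have edge weights $\pm1$ and no cycle of negative weight. Fix a root $p$, and let the level $\lambda(x)$ be the least weight of a path from $p$ to $x$. Then the levels of adjacent vertices differ by one. If $K$ is a component of the subgraph induced on $\{\lambda\le i\}$, the number of negative edges leaving $K$ is $0$ when $p\in K$ and $1$ otherwise.*

**Theorem 2.4** (Yeo [20]). *Suppose a nonempty edge-colored graph $B$ has no properly colored cycle, that is, no cycle whose consecutive edges always have different colors. Then there is a vertex $z$ such that each component of $B-z$ is joined to $z$ by edges of at most one color.*

Call a weighting by $\pm1$ *positive* if every cycle has positive weight. Equivalently, the negative edges are cyclically independent.

**Lemma 2.5.** *Let a connected bipartite graph have a positive weighting.*

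(a) *If $p\ne p'$ and the least weight of a path from $p$ to $p'$ is $0$, then one negative edge lies on all such paths of weight $0$.*

(b) *If there is a negative edge, then some vertex $v$ meets exactly one negative edge $e$, and every cycle of length greater than two through $v$ that avoids $e$ has weight at least $4$.*

*Proof.* We begin with consequences of Theorem 2.3. Each edge leaves exactly one of the components $K$. So the weight of a path or cycle is a sum of one term for each $K$.

For a cycle, every term is even and nonnegative. For a path from $p$ to $x$, the term is at least $-1$ if $K$ contains $x$ but not $p$, at least $1$ if it contains $p$ but not $x$, and at least $0$ otherwise. These bounds add up to $\lambda(x)$, so a path of least weight attains all of them.

In particular, if $p\notin K$ and $x\in K$, such a path enters $K$ once, by its negative edge. It follows that the inner end of this edge is joined to every vertex of the same level in $K$ by a path in $K$ of weight at most $0$.

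Let $K$ be a component of $\{\lambda\le i\}$ with $i\le0$. Define a colored graph $B(K)$ on its vertices of level $i$ as follows. For each component $K'\subset K$ of $\{\lambda\le i-1\}$, call the outer end of its negative edge the *center* of $K'$. Join the center to each other neighbor of $K'$ by an edge of color $K'$.

Each color class is a star, so a properly colored cycle would use each color at most once. Replacing its edges by paths through the components $K'$ would give a cycle of weight at most $0$. Thus $B(K)$ has no properly colored cycle, even of length two.

(a) Take $p$ as root, and let $K$ be the component of $\{\lambda\le0\}$ containing $p'$. If $p\notin K$, every path in question uses the negative edge leaving $K$.

Otherwise every such path stays in $K$. It visits each lower component at most once, using its negative edge, and so gives a properly colored path in $B(K)$. Apply Theorem 2.4 to the union of these paths. If $z$ is $p$ or $p'$, all the paths have the same color at $z$. If not, some path uses two colors at $z$, so $z$ separates $p$ from $p'$, and all the paths arrive at $z$ with the same color. In both cases the common color gives a common negative edge.

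(b) Take an end of a negative edge as root. Let $i-1<0$ be the lowest level, and let $K$ be a component of $\{\lambda\le i\}$ containing a vertex of level $i-1$. The colors of $B(K)$ are single vertices, each meeting exactly one negative edge.

Suppose that each such vertex $v$ lies on a cycle of weight $2$ and length greater than two that avoids its negative edge. The term of $\{v\}$ is then $2$, and all other terms vanish. If the cycle left $K$, it would meet $K$ in one path of weight $2$ starting at the inner end of the negative edge. We could replace this path by one of weight at most $0$, a contradiction. So the cycle lies in $K$.

It therefore gives a properly colored path in $B(K)$ between two neighbors of $v$, not using the color $v$. This path avoids the center of $v$, since otherwise we would find a properly colored cycle. Adding two edges of color $v$ gives a cycle $Z_v$ that is properly colored except at the center of $v$.

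Choose a minimal nonempty set $Y$ of colors such that $Z_v$ uses only colors from $Y$ whenever $v\in Y$. Apply Theorem 2.4 to $\bigcup_{v\in Y}Z_v$. If $z\in Z_v$, the two edges of $Z_v$ at $z$ have the same color, so $z$ is the center of $v$. Fix such a $v$, and let $U$ be the component left by deleting $z$ that contains $Z_v-z$. If a color $v'\in Y$ has its center in $U$, then $Z_{v'}$ misses $z$ and lies in $U$. These colors form a smaller nonempty set with the defining property of $Y$, a contradiction. ∎

*Proof of Proposition 2.1.* We may assume that $G$ is connected. Give weight $-1$ to a largest cyclically independent set, assumed nonempty, and weight $1$ to the other edges. Take $v$ and $e$ from Lemma 2.5(b). The edge $e$ has no parallel edge.

A cycle of $G/v$ is either a cycle of $G$ or comes from one by deleting two edges at $v$. The weight drops only when both edges are positive, and then it remains at least $2$. So $\alpha(G/v)\ge\alpha(G)-1$. Since $G/v$ is bipartite, induction finishes the proof. ∎

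*Proof of Proposition 2.2.* We contract the new edges one at a time, keeping all cycle weights positive and even.

Let $pp'$ be a new edge. Delete it, and regard each remaining new edge as two edges of weight $1$. Every path from $p$ to $p'$ has even nonnegative weight. If weight $0$ occurs, Lemma 2.5(a) gives a negative edge common to all such paths, and we change its weight to $1$. We may now identify $p$ with $p'$.

At the end, $G$ has a positive weighting with at most $\delta$ positive edges. ∎

### 2.2 Convex surfaces

We work in the standard contact sphere $(S^3,\xi)$. A closed $n$-braid of algebraic crossing number $a$ is a transverse link with $sl=a-n$ [1]. For an oriented Legendrian link put $sl=tb-rot$. This is the self-linking number of its positive transverse push-off, and negative stabilization does not change it [6].

We use the following standard facts [1, 6, 8, 9, 10, 11]. The dividing set of a convex surface $F$ is denoted by $\Gamma$, and the complementary regions by $R_\pm$.

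**(C1)** Suppose an oriented surface contains a Legendrian graph that includes its boundary, and $\xi$ has twisting $\mathrm{tw}\le0$ relative to the surface along each edge. Then the surface can be made convex so that each edge meets $\Gamma$ in $-2\,\mathrm{tw}$ points. In an invariant neighborhood $F\times\mathbb R$, the vertical lines over $R_+$, $R_-$ and $\Gamma$ are positively transverse, negatively transverse and Legendrian, respectively. Moreover
$$rot(\partial F)=\chi(R_+)-\chi(R_-),\qquad sl(\partial F)=\chi(F)-2\chi(R_+).$$

**(C2)** Any foliation divided by $\Gamma$ becomes the characteristic foliation after a small isotopy, fixed on regions where no change is needed. In particular, a simple closed curve $C$ transverse to $\Gamma$ that meets $\Gamma$, or is homologically nontrivial, can be made Legendrian with twisting $-\frac12|C\cap\Gamma|$.

**(C3)** A convex sphere has connected dividing set. A convex disk has no closed dividing curve. A Legendrian unknot satisfies $tb+|rot|\le-1$.

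**(C4)** Let a Legendrian arc on a convex sphere cross $\Gamma$ at consecutive points $x_1,x_2,x_3$. Travel along $\Gamma$ from $x_1$ to $x_3$, avoiding $x_2$, and watch from one side of the sphere. Say that the triple *turns left* if we return to the arc to the left of our starting point, and *turns right* otherwise. There is a bypass along the triple on that side if and only if it turns right.

Indeed, in the first case a bypass would split $\Gamma$ into three circles. In the second it is trivial, and exists by the right-to-life principle [10]. As a check on the sign, the bypass destabilizing a Legendrian arc is attached to a tube across left-handed dividing helices, and these turn right.

### 2.3 Standard crossing disks

Let $D$ be a connected reduced alternating diagram with $t\ge2$ twist regions. The $i$th region has $N_i$ crossings. Put $\varepsilon_i=1$ if its strands wind around each other in the right-handed sense, and $\varepsilon_i=-1$ otherwise. The region is *parallel* or *antiparallel* according to the directions of its strands. Its crossings have sign $\varepsilon_i$ in the first case and $-\varepsilon_i$ in the second.

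Each region has a *crossing disk*, perpendicular to its axis and punctured once by each strand. A *disk system* for a transverse representative $T$ is a family of disjoint disks $P_i$ with Legendrian boundaries, such that $(T,P_1,\dots,P_t)$ is smoothly isotopic to the link with its crossing disks. Put
$$q_i=-tb(\partial P_i)\ge1,\qquad Q=\sum_i q_i.$$
The system is *standard* if every $q_i$ is $1$. It is *minimal* if $Q$ is least among all disk systems for representatives with the same self-linking number.

**Theorem 2.6.** *If $T$ has a standard disk system, then $sl(T)\le w(D)-s(D)+2\alpha_-(D)$.*

The following lemma is used in this proof and again in Section 3.

**Lemma 2.7.** *For a minimal disk system we may assume that the $P_i$ are convex. We may also assume that $T$ is the positive push-off of a Legendrian link $\Lambda$ that meets an invariant neighborhood of each $P_i$ in two vertical lines.*

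*If $q_i=1$, then $rot(\partial P_i)=0$. If $q_i\ge2$, the dividing arcs are parallel and $\Lambda$ passes through the two outermost ones. If in addition the region is parallel and $P_i$ is cooriented along the strands, then $rot(\partial P_i)=1$.*

*Proof.* Make $P_i$ tangent to $\xi$ at the punctures, with elliptic singularities there, and then make it convex. Straighten $T$ near the punctures so that it is vertical. A puncture lies in $R_+$ or $R_-$ according as $T$ crosses $P_i$ positively or negatively.

The dividing set consists of $q_i$ arcs. Suppose that $q_i\ge2$ and that an outermost region contains no puncture. Then we could cut this region off and apply (C2), keeping the foliation near the punctures. That would lower $q_i$. So there are exactly two outermost regions, each containing a puncture, and the arcs are parallel. In the parallel case both outermost regions are positive. Now (C1) gives the rotation numbers.

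Each strand of $T$ is the positive push-off of a vertical Legendrian line over a dividing arc bounding its region. Take Legendrian approximations of the remaining arcs of $T$ to obtain $\Lambda$. ∎

*Proof of Theorem 2.6.* Write $c$, $c_-$ and $s$ for the numbers of crossings, negative crossings and Seifert circles. Let $\Sigma$ be the surface given by Seifert's algorithm. Its $c$ *crossing arcs*, the cocores of the bands, cut it into $s$ disks.

*Step 1: we can make $\Sigma$ convex so that each crossing arc meets $R_+$ in exactly one interval.*

Apply Lemma 2.7. The two strands of $\Lambda$ through $P_i$ lie over the same dividing arc and cobound a vertical band $F$. Near $F$ there are coordinates in which $\xi=\ker(du-y\,dz)$ and $F=\{y=0,\ 0\le u\le1\}$.

Join the strands by a Legendrian arc along which $z$ and $u$ increase, while $y$ rises from $0$ and falls back to $0$. Choose it tangent to $\partial_y$ at its ends. Its twisting relative to $F$ is $-\frac12$. The symmetry $(y,z)\mapsto(-y,-z)$ gives a second such arc, which leaves the strands from the other side.

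All crossing arcs of the region are isotopic to cocores of $F$, so we may realize them by disjoint arcs of these two kinds. Along a crossing arc, the framings of $\Sigma$ and $F$ agree in the antiparallel case and differ by a half turn in the parallel case. The twisting relative to $\Sigma$ is therefore $0$, $-\frac12$ or $-1$.

Changing the kind of arc changes the signs of the tangencies of $\Sigma$ with $\xi$ at its ends. Choose positive ends when the twisting is $0$, and negative ends when it is $-1$. Stabilize $\Lambda$ negatively until the twisting is negative between consecutive ends of crossing arcs. Then (C1) proves the claim.

Let $k_U$ be the number of components of $R_+$ in the Seifert disk $U$, and put $\delta=\sum_U(k_U-1)$. Then $\chi(R_+)=s+\delta-c$, so
$$sl(T)=c-s-2\delta. \tag{1}$$

*Step 2: $\delta\ge c_--\alpha_-(D)$.*

In each Seifert disk take the tree dual to the dividing arcs, with edges of weight $1$. For each negative crossing add an edge of weight $-1$, passing through the positive interval of its crossing arc. A cycle of this graph is a simple closed curve $C\subset\Sigma$ that runs once over each of some $\ell$ negative bands.

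Because $D$ is alternating, the negative crossings at a Seifert circle all lie on one side of it. So each connected surface formed by Seifert disks and negative bands is isotopic to a union of disjoint planar disks joined by half-twisted bands. Hence $C$ is unknotted and has framing $\ell/2$. By (C2) and (C3), $|C\cap\Gamma|\ge\ell+2$. Thus every cycle has positive weight.

At each vertex representing a region of $R_-$, contract one incident edge and give the others weight $2$. No cycle loses weight, and the tree in $U$ now has $k_U-1$ edges. Proposition 2.2 proves the claim.

Substituting in (1) proves the theorem, since $w(D)=c-2c_-$. ∎

## 3 Long twist regions

The goal of this section is the following theorem.

**Theorem 3.1.** *Let $D$ be a prime reduced alternating diagram with $t\ge2$ twist regions, all sufficiently long in terms of $t$. If $sl(T)\ge w(D)-s(D)+2\alpha_-(D)$, then every minimal disk system for $T$ is standard.*

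Fix a minimal system and a link $\Lambda$ as in Lemma 2.7. Throughout the section, the constants in $O(\cdot)$ depend only on $t$. We have no advance bound on $Q$, so all errors must be linear in $Q$.

### 3.1 The upper and lower balls

Let $H$ be the union of the balls $B_i=P_i\times[0,1]$ and a thin standard neighborhood of $\Lambda$. After rounding corners, $\partial H$ is convex. It consists of:

- $t$ *twist tubes* $\partial P_i\times[0,1]$;
- $2t$ *edge tubes* around the remaining arcs of $\Lambda$;
- $2t$ pairs of pants at the ends of the $B_i$, which we call *caps*.

Each tube has $2q$ dividing arcs running lengthwise. Here $q=q_i$ for a twist tube and $q=1$ for an edge tube.

Identify $H$ with a regular neighborhood of the trivalent graph $\Theta\subset S^2$ obtained from $D$ by collapsing each twist region onto its axis. The ball $B_i$ corresponds to the whole $i$th twist region. Its product structure therefore makes $n_i=\varepsilon_iN_i$ half turns relative to the projection sphere.

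The contact framing of an edge tube also makes some number $n$ of half turns. By stabilizing $\Lambda$ negatively beforehand, we arrange that $n<0$. So edge tubes are left-handed, and we give them $\varepsilon=-1$. We can choose the identification so that $S^2$ meets the dividing set of each cap in $O(Q)$ points.

Draw on the upper half of $\partial H$ the Seifert circles of $D$, omitting the bigons inside antiparallel twist regions. Call these curves $C_1,\dots,C_r$, where $r=O(1)$. They run once along each edge tube, twice along each parallel twist tube, and not at all along antiparallel twist tubes. On the caps they meet the dividing set $O(Q)$ times.

By (C2) we may take $\partial H\cap S^2$ and the $C_k$ to be Legendrian, with each tube in standard form. This means that it is foliated by Legendrian *rulings* parallel to its axis, and is tangent to $\xi$ along $2q$ *Legendrian divides*. The divides run parallel to the dividing arcs and are vertical in the product structure. A ruling crosses $q|n|+O(Q)$ dividing arcs.

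Make the disks of $S^2\setminus H$ convex. They cut the exterior of $H$ into an upper ball $W^+$ and a lower ball $W^-$. Round the corners and project $\partial W^\pm$ to $S^2$. By (C3), the dividing sets become two simple closed curves $\Gamma^\pm\subset S^2$.

Call a twist tube *active* if $\varepsilon_i=1$ or $q_i\ge2$. Let $a_i\subset S^2$ be its axis. Around each vertex of $\Theta$ choose a *cap disk*, containing the projection of the cap and the first few dividing arcs over each adjacent tube. We choose it to meet $\Gamma^\pm$ in $O(Q)$ arcs.

**Lemma 3.2.** *Outside the cap disks and the active tubes, $\Gamma^+$ and $\Gamma^-$ coincide. Over an active tube, each consists of $q_iN_i+O(Q)$ parallel arcs crossing $a_i$. If an arc of $\Gamma^+$ and an arc of $\Gamma^-$ enter this tube at the same point, the first leaves it $2(\varepsilon_iq_i+1)$ places to the left of the second, as seen from above.*

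*Proof.* The disks of $S^2\setminus H$ are common to both spheres. A dividing arc of $\partial H$ advances $2q$ places in going once around a tube, which gives an offset of $2\varepsilon q$.

There are also four corners along the tube, two in each ball. By the edge-rounding lemma [9], each contributes half a place, all with the same sign. That sign is positive. Indeed, the neighborhood of a Legendrian arc lying in a convex surface has $q=1$, $\varepsilon=-1$ and total offset zero.

The offset is thus $2(\varepsilon q+1)$, and it vanishes on every tube that is not active. ∎

### 3.2 Spirals

**Lemma 3.3.** *Let $x_1,\dots,x_M$ be the consecutive points of $\Gamma^+$ on the axis of an active tube. Their cyclic order on $\Gamma^+$ is*
$$x_1,x_3,x_5,\dots,x_6,x_4,x_2.$$
*Away from the ends, $\Gamma^+$ always returns to the axis two places to the left of where it departed. The same holds for $\Gamma^-$, which returns two places to the right as seen from above.*

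*Proof.* We claim that no three consecutive points admit a bypass in $W^+$. Such a bypass would be attached to the outside of $B_i$, away from the link and from the other balls.

If $q_i\ge2$, attaching it leaves only $2q_i-2$ dividing arcs running the length of the tube. By (C2), the enlarged ball contains a crossing disk whose boundary has $tb=-(q_i-1)$. This contradicts minimality.

If $q_i=1$, the tube is right-handed. The triple then turns left on the sphere $\partial B_i$, as seen from outside, and (C4) excludes the bypass.

So by (C4) every consecutive triple turns left on $\partial W^+$. This fixes the cyclic order of each triple. Inductively, it places $x_{k+1}$ on the arc of $\Gamma^+$ between $x_{k-1}$ and $x_k$ that contains none of the earlier points. The stated order follows. For $\Gamma^-$, argue in the same way from below. ∎

A *spiral annulus* is an annulus $A\subset S^2$ with the following properties:

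- it misses the cap disks;
- it meets $\Gamma^+$ in two arcs that spiral from one boundary component to the other;
- each active axis either misses $A$ or crosses it in a single arc, and at least one crosses it.

The axes crossing $A$ all meet $\Gamma^+\cap A$ in the same number of points, up to $O(1)$. Call this number the *width* $m_A$.

**Lemma 3.4.** *There is a family of $O(1)$ disjoint spiral annuli such that, for each active tube,*
$$\sum_{A\text{ crossed by }a_i}m_A=q_iN_i+O(Q). \tag{2}$$

*Proof.* An *$i$-turn* is an arc of $\Gamma^+$ from $x_k$ to $x_{k+2}$ on $a_i$. Closing the turns along $a_i$ gives nested simple closed curves.

A cap disk is connected and meets $O(Q)$ turns, so it can be avoided by deleting $O(Q)$ consecutive turns. Doing this for every cap disk leaves $O(1)$ annuli, which we call $i$-annuli.

An $i$-turn that misses the cap disks crosses another active axis $a_j$ at most once. Indeed, by Lemma 3.3 for $a_j$, all its crossings have the same direction. But the crossings of a simple closed curve alternate in direction along an arc. Since $a_j$ has its ends in cap disks, it either misses an $i$-annulus or crosses it once. So the $i$-annuli are spiral annuli.

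Keep a $j$-annulus only if it misses all active axes $a_i$ with $i<j$. Consider a discarded annulus, and let $a_i$ be the first axis crossing it. Apart from $O(1)$ turns, the annulus lies in an $i$-annulus crossed by the same axes, and that one is kept.

Finally, suppose that kept $i$- and $j$-annuli with $i<j$ overlap beyond a few turns at their ends. Since the $j$-annulus misses $a_i$, a single $i$-turn would cross $a_j$ twice, which is impossible. So after trimming $O(1)$ turns the kept annuli are disjoint, and (2) holds. ∎

Fix this family. Put $e_A=1$ if at least two subarcs of axes of edge tubes cross $A$ from side to side, and $e_A=0$ otherwise.

**Lemma 3.5.** *Each annulus $A$ in the family has the following properties.*

(a) *If $m_A$ exceeds a suitable constant multiple of $Q$, then $\sum(\varepsilon_iq_i+1)=2$, where the sum is over the active tubes crossing $A$.*

(b) *If at least two right-handed tubes cross $A$, then $m_A/q_i=O(Q)$ for each of them.*

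(c) *If exactly one right-handed tube crosses $A$, or if twist tubes of both handednesses cross $A$, then $e_A=1$.*

*Proof.* (a) Start in the middle of $A$, at the entrance to an active tube, and follow $\Gamma^-$. By Lemma 3.2 it follows $\Gamma^+$, except for a jump of $2(\varepsilon_iq_i+1)$ places to the right at each active tube. The jumps have total size $O(Q)$, so the curve stays in $A$ for a full circuit. It returns $2-2\sum(\varepsilon_iq_i+1)$ places to the left. By Lemma 3.3 this number is $-2$.

(b) Let $a_i$ and $a_j$ be right-handed axes crossing $A$. Take a rectangle in $A$ with one side on each of them, both meeting $\Gamma^+$ in $m_A+O(1)$ points, and with its other two sides disjoint from $\Gamma^+$. By (C2), realize its boundary as a Legendrian unknot on $\partial W^+$, keeping the first two sides as rulings.

The ruling on the $i$th tube meets a given Legendrian divide once in every $2q_i$ dividing arcs. Replace it by that divide, except for end portions crossing $O(q_i)$ dividing arcs. The divide makes $m_A/(2q_i)+O(1)$ right-handed turns, and so does its contact framing relative to $S^2$. Do the same on the $j$th tube.

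The result is still an unknot, since each replacement is an isotopy within a segment of a solid tube. By (C3),
$$\frac{m_A}{2q_i}+\frac{m_A}{2q_j}-O(Q)\le tb\le-1.$$

(c) Choose a core curve of $A$ that meets only the arcs of $\Theta$ crossing $A$ from side to side, each once. Color the regions of $D$ like a checkerboard. Crossing an edge tube changes the color, and crossing a twist tube does not. So if $e_A=0$, the core crosses no edge tube and stays in regions of one color.

In an alternating diagram, the color beside a twist region determines its handedness. Hence all tubes met by the core have the same handedness. If it met just one tube, it would give a circle meeting $D$ in two points, with crossings on both sides. This contradicts primeness. ∎

### 3.3 The cost of a spiral

Let $\mathcal P$ be the set of parallel twist regions and $\mathcal R$ the set of right-handed ones.

**Lemma 3.6.** *We have*
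$$sl(T)\le\sum_{i\in\mathcal P}\varepsilon_iN_i+\sum_{i\in\mathcal P\cap\mathcal R}N_i-\sum_A e_Am_A+O(Q).$$

*Proof.* We first compare $\Lambda$ with the curves $C_k$, and then estimate $sl(C_k)$.

Along a strand of $\Lambda$ in a tube with $n$ half turns, the contact framing makes $n/2$ turns relative to the blackboard framing. Therefore
$$tb(\Lambda)=w(D)+\sum\frac n2+O(1),\qquad \sum_k tb(C_k)=-{\sum}'\,\frac{q|n|}2+O(Q).$$
The first sum is over all strands in all tubes. The primed sum omits the antiparallel twist tubes.

For each strand let $\rho$ be the rotation number of the meridian of its tube, oriented as the boundary of a disk cooriented along the strand. We claim that
$$rot(\Lambda)=\sum_k rot(C_k)+{\sum}'\,\frac n2\,\rho+O(Q). \tag{3}$$

In product coordinates, a ruling winds $-n/2$ times around its tube. The direction of the rulings is a nowhere zero section of $\xi$ on the tube. It is homotopic to the direction field of the Legendrian meridians, and makes a constant angle with each divide. So replacing the complete turns of a ruling by a divide with the same ends adds $\frac n2\rho+O(Q)$ to the rotation number.

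After these replacements, the oriented cycles $\sum C_k$ and $\Lambda$ differ by $O(1)$ piecewise Legendrian unknots. Each consists of at most two vertical lines in one solid tube and $O(1)$ arcs near the caps. Each has $tb=O(Q)$, and hence $rot=O(Q)$ by (C3). This proves (3).

Now subtract. Edge tubes contribute nothing, since they have $q=1$, $n<0$ and $\rho=0$. In an antiparallel region, the twisting of the two strands cancels the writhe. We obtain
$$sl(T)=\sum_{i\in\mathcal P}(\varepsilon_iN_i+g_i)+\sum_k sl(C_k)+O(Q), \tag{4}$$
where $g_i=N_i(\varepsilon_i+q_i-\varepsilon_i\rho_i)$. By Lemma 2.7,
$$g_i=\begin{cases}q_iN_i&\text{if }q_i\ge2,\\ 2N_i&\text{if }q_i=1,\ \varepsilon_i=1,\\ 0&\text{if }q_i=1,\ \varepsilon_i=-1.\end{cases} \tag{5}$$

Each $C_k$ is the oriented boundary of a disk $\Delta_k\subset\partial W^+$. By (C1), $sl(C_k)$ equals $1$ minus twice the number of components of $R_+\cap\Delta_k$.

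Let $\pi_A$ be the number of active parallel tubes crossing $A$. At least $2(\pi_A+e_A)$ arcs of the curves $C_k$ cross $A$. Each cuts across the spiral strip $R_+\cap A$ at least $m_A/2-O(1)$ times. The pieces between successive cuts by a given $C_k$ lie alternately inside and outside $\Delta_k$. Since the annuli are disjoint,
$$\sum_k sl(C_k)\le-\sum_A(\pi_A+e_A)m_A+O(1).$$

By (2), $\sum_A\pi_Am_A$ equals, up to $O(Q)$, the sum of $q_iN_i$ over the active parallel tubes. Substituting in (4) and using (5) proves the lemma. ∎

### 3.4 Proofs of the theorems

*Proof of Theorem 3.1.* The crossings of an antiparallel region form a path in the Seifert graph whose interior vertices have degree two. From each negative such path choose $\lfloor(N_i-1)/2\rfloor$ edges. The chosen set is cyclically independent. All but $O(1)$ Seifert circles are interior vertices of antiparallel paths. Hence
$$sl(T)\ge w(D)-s(D)+2\alpha_-(D)\ge\sum_{i\in\mathcal P}\varepsilon_iN_i-\sum_{i\in\mathcal R\setminus\mathcal P}N_i-O(1).$$

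Together with Lemma 3.6 this gives $\sum_Ae_Am_A\le\s um_{i\in\mathcal R}N_i+O(Q)$. Let $\nu_A$ be the sum of $1/q_i$ over the right-handed tubes crossing $A$. By (2),
$$\sum_A(e_A-\nu_A)\,m_A\le O(Q). \tag{6}$$

Every term of this sum is at least $-O(Q)$:

- If no right-handed tube crosses $A$, then $\nu_A=0$.
- If exactly one does, then $e_A=1\ge\nu_A$ by Lemma 3.5(c).
- If at least two do, then $\nu_Am_A=O(Q)$ by Lemma 3.5(b).

There are $O(1)$ terms, so (6) implies that each of them is at most $O(Q)$.

Suppose that the system is not standard. Choose $i$ with $q_i$ largest, so that $q_i\ge2$ and $q_i\ge Q/t$. By (2), some annulus $A$ crossed by $a_i$ has
$$m_A\ge(\kappa N_i-O(1))\,Q, \tag{7}$$
where $\kappa>0$ depends only on $t$. For large $N_i$, Lemma 3.5(a) applies. It says that the active tubes crossing $A$ satisfy
$$\sum_{\varepsilon_j=1}(q_j+1)-\sum_{\varepsilon_j=-1}(q_j-1)=2.$$

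The first sum is nonempty. If the second were empty, the only active tube crossing $A$ would have $q_j=1$, contrary to the choice of $i$. So both handednesses occur, and $e_A=1$ by Lemma 3.5(c).

Active left-handed tubes have $q_j\ge2$, so the second sum is positive. If just one right-handed tube crosses $A$, it therefore has $q_j\ge2$, and $\nu_A\le\frac12$. If several do, then $\nu_Am_A=O(Q)$.

In either case the bound $(e_A-\nu_A)m_A\le O(Q)$ gives $m_A=O(Q)$. This contradicts (7) once $N_i$ exceeds a number depending only on $t$. ∎

*Proof of Theorem 1.2.* By Theorems 3.1 and 2.6, every transverse representative of $L$ satisfies
$$sl\le w(D)-s(D)+2\alpha_-(D).$$
The same reasoning applies to the mirror diagram.

Let a braid with $b(L)$ strands and algebraic crossing number $a$ represent $L$. Applying the bound to this braid and to its mirror image gives
$$\begin{aligned}
a-b(L)&\le w(D)-s(D)+2\alpha_-(D),\\
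-a-b(L)&\le -w(D)-s(D)+2\alpha_+(D).
\end{aligned} \tag{8}$$

In an alternating diagram, the crossings along any cycle of the Seifert graph all have the same sign. So the cycle index of the Seifert graph is $\alpha_+(D)+\alpha_-(D)$. Adding the inequalities (8), and using Proposition 2.1 and Theorem 1.1, we obtain
$$b(L)\ge s(D)-\alpha_+(D)-\alpha_-(D)\ge s(D)-\operatorname{ind}(D)\ge b(L).$$

Equality holds throughout, and hence in both lines of (8). Subtracting them gives $a=w(D)+\alpha_-(D)-\alpha_+(D)$. The first line shows that the bound on the self-linking number is attained. ∎

## References

[1] D Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983) 87–161

[2] V Colin, E Giroux, K Honda, *Finitude homotopique et isotopique des structures de contact tendues*, Publ. Math. IHÉS 109 (2009) 245–293

[3] Y Diao, C Ernst, G Hetyei, P Liu, *A diagrammatic approach for determining the braid index of alternating links*, arXiv:1901.09778

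[4] Y Diao, G Hetyei, P Liu, *The braid index of reduced alternating links*, arXiv:1701.07366

[5] I Dynnikov, M Prasolov, *Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions*, Trans. Moscow Math. Soc. (2013) 97–144

[6] J Etnyre, *Legendrian and transversal knots*, in: Handbook of knot theory, Elsevier (2005) 105–185

[7] P Feller, L Lewark, A Lobb, *Almost positive links are strongly quasipositive*, arXiv:1809.06692

[8] E Giroux, *Convexité en topologie de contact*, Comment. Math. Helv. 66 (1991) 637–677

[9] K Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000) 309–368

[10] K Honda, *Gluing tight contact structures*, Duke Math. J. 115 (2002) 435–478

[11] Y Kanda, *On the Thurston–Bennequin invariant of Legendrian knots and non exactness of Bennequin's inequality*, Invent. Math. 133 (1998) 227–242

[12] K Kawamuro, *The algebraic crossing number and the braid index of knots and links*, Algebr. Geom. Topol. 6 (2006) 2313–2350

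[13] D LaFountain, W Menasco, *Embedded annuli and Jones' conjecture*, Algebr. Geom. Topol. 14 (2014) 3589–3601

[14] W Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984) 37–44

[15] K Murasugi, *On the braid index of alternating links*, Trans. Amer. Math. Soc. 326 (1991) 237–260

[16] K Murasugi, J Przytycki, *An index of a graph with applications to knot theory*, Mem. Amer. Math. Soc. 106 (1993), no. 508

[17] A Sebő, *Undirected distances and the postman-structure of graphs*, J. Combin. Theory Ser. B 49 (1990) 10–39

[18] A Stoimenow, *Diagram genus, generators and applications*, arXiv:1101.3390

[19] P Traczyk, *On the index of graphs: index versus cycle index* (cited from memory)

[20] A Yeo, *A note on alternating cycles in edge-coloured graphs*, J. Combin. Theory Ser. B 69 (1997) 222–225
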